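\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title[Progressions through the origin in difference sets]{Progressions through the origin in sparse difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon>0$ we construct a set $A\subset\{1,\ldots,N\}$ of density $\exp(-(\log\log N)^{O_\epsilon(1)})$ such that $A-A$ contains no progression $x,2x,\ldots,Kx$ with $x\neq0$ and $K\geq\exp((\log N)^{1/2+\epsilon})$. The exponent $1/2$ is best possible, and replaces the exponent $2/3$ given by Ruzsa's niveau sets. The construction also gives new bounds at polynomial densities, and difference sets containing no Bohr set of rank $(\log N)^{1-\epsilon}$ and fixed radius.
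\end{abstract}
\maketitle

\section{Introduction}
The main result of this paper is the following construction of large sets whose difference sets contain only short arithmetic progressions through the origin.
\begin{theorem}\label{first}
For every $\epsilon>0$ there is $C>0$ such that, for all sufficiently large $N$, there is a set $A\subset\{1,\ldots,N\}$ with
\[\abs{A}\geq \exp\brac{-(\log\log N)^C}N\]
for which $A-A$ contains no progression $x,2x,\ldots,Kx$ with $x\neq0$ and
\[K\geq\exp\brac{(\log N)^{1/2+\epsilon}}.\]
\end{theorem}
Bourgain \cite{Bo:1990} discovered that sums and differences of dense sets contain very long progressions, and Green \cite{Gr:2002} showed that for sets of fixed density their length is at least $\exp(c\sqrt{\log N})$. These results, and refinements such as \cite{CrLaSi:2013}, say nothing once the density falls below $1/\log N$. The study of much sparser sets was begun by Croot, Ruzsa and Schoen \cite{CrRuSc:2007}.

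Let $\ell(A)$ be the largest $K$ such that $x,2x,\ldots,Kx\in A-A$ for some $x\neq0$. Thus the longest progression in $A-A$ which passes through the origin has $2\ell(A)+1$ terms. Let $\ell(N,\alpha)$ be the least value of $\ell(A)$ among sets $A\subset\{1,\ldots,N\}$ with $\abs{A}\geq\alpha N$. The table records the upper bounds for $\ell(N,\alpha)$ supplied by earlier constructions.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Density & Upper bound\\
\hline
Ruzsa \cite{Ru:1991} & a small constant & $\exp((\log N)^{2/3+\epsilon})$\\
\hline
Freiman, Halberstam and Ruzsa \cite{FrHaRu:1992} & $\alpha$ & $N^{O(1/\log(1/\alpha))}$\\
\hline
Croot, Ruzsa and Schoen \cite{CrRuSc:2007} & $N^{-\theta}$ & $\exp(O(\theta^{-2/3-\epsilon}))$\\
\hline
\end{tabular}
\end{center}
\medskip

Both occurrences of $2/3$ come from Ruzsa's niveau sets, which are level sets of a sum of many characters. As far as we know, no construction with a smaller exponent was available at any density. Theorem~\ref{first} shows that niveau sets are not extremal for this problem, and the next theorem shows that the new exponent cannot be lowered.

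\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, whenever $1/N<\alpha\leq1$,
\[\ell(N,\alpha)\gg\exp\brac{c\frac{\sqrt{\log N}}{(\log(3/\alpha))^6}}.\]
\end{theorem}

Together the two theorems determine the exponent for a wide range of densities.

\begin{corollary}\label{sharp}
If $(\log\log N)^{\omega(1)}\leq\log(1/\alpha)\leq(\log N)^{o(1)}$ as $N\to\infty$ then
\[\ell(N,\alpha)=\exp\brac{(\log N)^{1/2+o(1)}}.\]
\end{corollary}

Two limitations should be stated at once. The constructions in the table exclude all long progressions, whereas ours excludes only those through the origin. Also, our sets have density tending to zero. We therefore do not improve Ruzsa's bound for arbitrary progressions, or for sets of fixed density.

Theorem~\ref{first} is a special case of the following estimate, in which the exponent is traded against the density by the choice of a prime.

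\begin{theorem}\label{general}
For every prime $q$ and every $\epsilon>0$ there is $C>0$ with the following property. If $N\geq16$ and $1/N\leq\alpha\leq\exp(-C(\log\log N)^{q-1})$ then
\[\ell(N,\alpha)\leq\exp\brac{C\brac{\frac{\log N}{\log(1/\alpha)}}^{\frac{q}{2q-1}+\epsilon}}.\]
\end{theorem}

The prime $q=2$ gives the exponent $2/3$ again. Already $q=3$ gives $3/5$, at density $\exp(-O((\log\log N)^2))$, and a sufficiently large $q$ gives Theorem~\ref{first}. Taking $q$ large and $\alpha=N^{-\theta}$ we improve the last line of the table.

\begin{corollary}\label{poly}
If $\epsilon>0$ and $0<\theta<1$, and $N$ is sufficiently large in terms of $\epsilon$ and $\theta$, then
\[\ell(N,N^{-\theta})\leq\exp\brac{O_\epsilon(\theta^{-1/2-\epsilon})}.\]
\end{corollary}

At these densities a large gap remains, since the lower bound in \cite{CrRuSc:2007} is only of order $1/\theta$.

A second application concerns Bohr sets, whose definition is recalled in the next section. By Bogolyubov's lemma the set $2A-2A$ contains a Bohr set whose rank and radius depend only on the density of $A$. The examples of K\v{r}\'{\i}\v{z} \cite{Kr:1987} and Ruzsa \cite{Ru:1991} show that this fails for $A-A$, but examples of that type only force the rank up to about $(\log N)^{1/2}$. We can almost reach $\log N$.

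\begin{theorem}\label{bohr}
For every $\epsilon>0$ there is $C>0$ such that, for all sufficiently large $N$, there is a set $A\subset\bbz_N$ of density at least $\exp(-(\log\log N)^C)$ with the following property. If $A-A$ contains a Bohr set of rank $d$ and radius $\rho\in(0,1]$ then
\[d\log(2/\rho)\geq(\log N)^{1-\epsilon}.\]
\end{theorem}

The exponent $1$ is optimal, because $\{0\}$ is a Bohr set with $d\log(2/\rho)\ll\log N$.

Behind all of these constructions is a single subset of a high-dimensional torus. The difference set of a niveau set in $\bbt^n$ contains no closed subgroup of codimension much less than $n^{1/2}$, and this square root is responsible for the exponent $2/3$. At a modest cost in measure it can be removed.

\begin{theorem}\label{torus}
For every $\epsilon>0$ there is $C>0$ such that, for infinitely many $n$, there is an open set $\Omega\subset\bbt^n$ of measure at least $\exp(-(\log n)^C)$ for which every closed subgroup contained in $\Omega-\Omega$ has codimension at least $n^{1-\epsilon}$.
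\end{theorem}

The set $\Omega$ is defined by imposing a few linear equations over $\bbf_q$ on the leading base-$q$ digits of the coordinates. These few equations have many linear consequences. Each consequence forces a subgroup inside $\Omega-\Omega$ to satisfy an equation over $\bbz$ in the same variables. We arrange that the integer equations have very large rank, whatever their coefficients.

The gap between ranks in different characteristics on which this depends is not new. It comes from the polynomial method of Frankl and Wilson \cite{FrWi:1981}, in the form used by Alon \cite{Al:1998} and by Lubetzky and Stav \cite{LuSt:2009}. The last of these papers, which shows that non-linear index codes can be much shorter than linear ones, is the closest to ours. Its main theorem may be read as an analogue of Theorem~\ref{torus} in $\bbf_2^n$. What we add is the passage to the torus, in a form robust enough to be applied to short progressions and Bohr sets.

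Theorem~\ref{lower} is proved in the final section, independently of the rest of the paper. It is an application of the method of Kelley and Meka \cite{KeMe:2023}, together with an almost-periodicity theorem of Schoen and Sisask \cite{ScSi:2016}.

\section{Notation and definitions}
We write $\bbt=\bbr/\bbz$ and $e(x)=e^{2\pi ix}$, and $\norm{x}$ denotes the distance from $x\in\bbt$ to $0$. The torus $\bbt^n$ carries its Haar probability measure $\mu$. The symbols $\bbe_{x\in S}$ and $1_S$ denote the average over, and the indicator function of, a set $S$. The relative density of $A\subset B$ is $\abs{A}/\abs{B}$.

The Fourier transform of a probability measure $\nu$ on $\bbt^n$ is
\[\widehat{\nu}(h)=\int e(h\cdot x)\,d\nu(x)\qquad(h\in\bbz^n),\]
and we call $\nu$ positive definite if $\widehat{\nu}(h)\geq0$ for every $h$.

For an integer $J\geq1$ we use the kernel
\[F_J(x)=\cos^{2J}(\pi x)=\sum_{\abs{h}\leq J}c_J(h)e(hx),\qquad c_J(h)=4^{-J}\binom{2J}{J+h}.\]
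Its coefficients are positive, they sum to $1$, and the largest is $c_J(0)$. Hence
\begin{equation}\label{kernel}
c_J(0)\geq\frac{1}{2J+1}\qquad\textrm{and}\qquad 0\leq F_J(x)\leq e^{-J\sin^2(\pi x)}\leq e^{-4J\norm{x}^2}.
\end{equation}

If $\Gamma\subset\bbz_N$ has $d$ elements and $\rho>0$ then the Bohr set with frequency set $\Gamma$, rank $d$ and radius $\rho$ is
\[B=\{x\in\bbz_N:\abs{e(rx/N)-1}\leq\rho\textrm{ for all }r\in\Gamma\}.\]
We write $B(\kappa)$ for the Bohr set with the same frequencies and radius $\kappa\rho$. Bohr sets are symmetric, and $B(\kappa)+B(\kappa')\subset B(\kappa+\kappa')$.

In Sections~\ref{secrank} to~\ref{secbohr} we fix a prime $q$ and an integer $b\geq2$, on which implied constants may depend. For an integer $w\geq1$ we set
\[n=b^w,\qquad\eta=\frac{1}{\log_2b},\qquad t=\lceil n^{1-1/q-\eta}\rceil,\qquad H=n^4,\qquad Q=(2H+1)^n.\]
Note that $2^w=n^\eta$. The $n$ coordinates of $\bbt^n$, $\bbz^n$ and $\bbf_q^n$ are indexed by the set of words $X=\{1,\ldots,b\}^w$. For $u,v\in X$ let $\dist(u,v)$ be the number of places in which $u$ and $v$ differ, and write
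\[u\sim v\quad\textrm{if}\quad q\mid\dist(u,v).\]
In particular $v\sim v$ for every $v$.

\section{Ranks in different characteristics}\label{secrank}
We begin by comparing matrices whose non-zero entries lie on the relation $\sim$ and whose diagonal entries do not vanish. The least rank of such a matrix is the parameter introduced by Haemers \cite{Ha:1979}. The two lemmas of this section are variants, for words, of estimates for set systems in \cite{Al:1998} and \cite{LuSt:2009}. Both use the fact that the rank of an entrywise product of matrices is at most the product of their ranks.

In characteristic $q$ the obvious matrix has very small rank.

\begin{lemma}\label{rankq}
Let $M$ be the $X\times X$ matrix over $\bbf_q$ with $M_{vu}=1$ if $u\sim v$ and $M_{vu}=0$ otherwise. Then
\[\rk(M)\leq1+(bw)^{q-1}.\]
\end{lemma}
\begin{proof}
The identity
\[\dist(u,v)=\sum_{i=1}^w\sum_{a=1}^b1_{u_i=a}1_{v_i\neq a}\]
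shows that the matrix of distances has rank at most $bw$ over any field. By Fermat's little theorem $M_{vu}=1-\dist(u,v)^{q-1}$ in $\bbf_q$, which gives the bound.
\end{proof}

In characteristic zero every such matrix has large rank.

\begin{lemma}\label{rankzero}
Let $Y$ be a real $X\times X$ matrix with $Y_{vv}\neq0$ for all $v$, and with $Y_{vu}=0$ unless $u\sim v$. Then $\rk(Y)\geq t$.
\end{lemma}
\begin{proof}
Let $k=\lfloor w/q\rfloor$ and consider the real matrix
\[Z_{vu}=\prod_{i=1}^k\brac{\dist(u,v)-iq}.\]
Its diagonal entries are non-zero, and $Z_{vu}=0$ whenever $u\sim v$ and $u\neq v$. The entrywise product of $Y$ and $Z$ is therefore an invertible diagonal matrix, so $n\leq\rk(Y)\rk(Z)$.

For fixed $v$ the entry $Z_{vu}$ is a polynomial of degree $k$ in the quantities $1_{u_i\neq v_i}$. Each row of $Z$ is thus a sum of functions of $u$ depending on at most $k$ letters. It follows that
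\[\rk(Z)\leq\binom{w}{k}b^k\leq2^wb^{w/q}=n^{\eta+1/q}.\]
Since $\rk(Y)$ is an integer, it is at least $t$.
\end{proof}

\section{Difference sets in the torus}
We now turn the matrix $M$ into a subset of $\bbt^n$. Each coordinate of $x\in\bbt^n$ can be written uniquely as
\[x_u=\frac{a_u(x)+\xi_u(x)}{q}\qquad\textrm{with }a_u(x)\in\{0,\ldots,q-1\}\textrm{ and }0\leq\xi_u(x)<1.\]
We regard the vector of digits $a(x)$ as an element of $\bbf_q^n$, and define
\[\Omega=\left\{x\in\bbt^n:Ma(x)=0\textrm{ and }\frac{1}{4n}<\xi_u(x)<1-\frac{1}{4n}\textrm{ for all }u\in X\right\}.\]
This is an open set, and by Lemma~\ref{rankq}
\begin{equation}\label{measure}
\mu(\Omega)=\brac{1-\frac{1}{2n}}^nq^{-\rk(M)}\geq\exp\brac{-C_1(\log n)^{q-1}}
\end{equation}
for some constant $C_1=C_1(q,b)$.

Every row of $M$ produces a hole in $\Omega-\Omega$. The reason is the decoding rule for linear index codes \cite{BaBiJaKo:2011}: one digit cannot change while all the other digits in its equation stay fixed.

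\begin{lemma}\label{hole}
Let $\delta=1/(4qn)$ and $v\in X$. There is no $z\in\Omega-\Omega$ such that $\norm{z_v-1/q}<\delta$ and $\norm{z_u}<\delta$ for all $u\sim v$ with $u\neq v$.
\end{lemma}
\begin{proof}
Suppose that $z$ satisfies these inequalities and that $x,x+z\in\Omega$. Each coordinate of $x$ is at distance more than $\delta$ from every multiple of $1/q$. Hence $a_v(x+z)=a_v(x)+1$ in $\bbf_q$, while $a_u(x+z)=a_u(x)$ for all other $u\sim v$. Summing over $u\sim v$ gives
\[(Ma(x+z))_v=(Ma(x))_v+1,\]
which is impossible because $Ma(x+z)=Ma(x)=0$.
\end{proof}

Progressions and Bohr sets are not subgroups, but they do carry positive definite measures. We therefore prove Theorem~\ref{torus} as a lower bound for the dimension of the large spectrum
\[\Delta(\nu)=\left\{h\in\bbz^n:\norm{h}_\infty\leq H\textrm{ and }\widehat{\nu}(h)\geq\frac{1}{2Q}\right\}\]
of such a measure. It matters for the applications that the height $H$ is only polynomial in $n$.

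\begin{theorem}\label{spectrum}
Suppose that $n$ is sufficiently large in terms of $q$. If $\nu$ is a positive definite probability measure on $\bbt^n$ with
\[\nu(\Omega-\Omega)\geq1-\frac{1}{4Q}\]
then $\Delta(\nu)$ contains $t$ linearly independent vectors.
\end{theorem}
\begin{proof}
Fix $v\in X$ and let
\[\Phi(z)=F_H(z_v-1/q)\prod_{\substack{u\sim v\\ u\neq v}}F_H(z_u).\]
We have $0\leq\Phi\leq1$ everywhere. If $z\in\Omega-\Omega$ then, by Lemma~\ref{hole}, some factor is evaluated at distance at least $\delta$ from $0$. In that case \eqref{kernel} gives
\[\Phi(z)\leq e^{-4H\delta^2}=e^{-n^2/(4q^2)}\leq\frac{1}{4Q},\]
since $\log Q\ll n\log n$ and $n$ is large. Consequently
\begin{equation}\label{small}\int\Phi\,d\nu\leq\frac{1}{2Q}.\end{equation}

Let $I_v$ be the set of $h\in\bbz^n$ with $\norm{h}_\infty\leq H$ and with $h_u=0$ unless $u\sim v$. Expanding the kernels,
\[\int\Phi\,d\nu=\sum_{h\in I_v}c(h)e(-h_v/q)\widehat{\nu}(h),\qquad\textrm{where }c(h)=\prod_{u\sim v}c_H(h_u).\]
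The terms with $h_v=0$ are non-negative, and the term $h=0$ alone is at least $1/Q$. Since the $c(h)$ sum to $1$, we obtain
\[\int\Phi\,d\nu\geq\frac{1}{Q}-\max\{\widehat{\nu}(h):h\in I_v,\ h_v\neq0\}.\]
By comparison with \eqref{small} there is some $h^{(v)}\in I_v\cap\Delta(\nu)$ whose $v$th coordinate is non-zero.

The matrix with rows $h^{(v)}$, for $v\in X$, satisfies the hypotheses of Lemma~\ref{rankzero}. It therefore has $t$ linearly independent rows.
\end{proof}

To deduce Theorem~\ref{torus}, choose $q$ and $b$ with $1/q+\eta\leq\epsilon$, and let $\nu$ be the Haar measure of a closed subgroup $V\subset\Omega-\Omega$. Then $\widehat{\nu}$ is the indicator function of the annihilator of $V$, which must have rank at least $t\geq n^{1-\epsilon}$. This rank is the codimension of $V$. The measure of $\Omega$ is given by \eqref{measure}.

\section{Integers}
Here we prove Theorem~\ref{general}. As in \cite{Ru:1991} we pull back a subset of the torus along suitably generic frequencies. The first step is to show that a random progression through the origin is extremely unlikely to lie in $\Omega-\Omega$.

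\begin{lemma}\label{random}
Suppose that $n$ is sufficiently large in terms of $q$, and let $K=Q^3$. Then
\[\mu\brac{\{y\in\bbt^n:y,2y,\ldots,Ky\in\Omega-\Omega\}}\leq e^{-nt}.\]
\end{lemma}
\begin{proof}
Let $y$ belong to this set, and let $\nu$ be the distribution of $(j-j')y$, where $j$ and $j'$ are independent and uniform in $\{1,\ldots,K\}$. The set $\Omega-\Omega$ is symmetric and contains $0$, so $\nu(\Omega-\Omega)=1$. Moreover
\[0\leq\widehat{\nu}(h)=\Bigl\lvert\frac{1}{K}\sum_{j=1}^Ke(jh\cdot y)\Bigr\rvert^2\leq\frac{1}{(2K\norm{h\cdot y})^2}.\]
By Theorem~\ref{spectrum} there are linearly independent $h^{(1)},\ldots,h^{(t)}\in\{-H,\ldots,H\}^n$ with
\begin{equation}\label{relations}\lVert h^{(i)}\cdot y\rVert\leq\frac{(2Q)^{1/2}}{2K}\qquad\textrm{for }1\leq i\leq t.\end{equation}

There are at most $Q^t$ choices for these vectors. For each choice the homomorphism $y\mapsto(h^{(i)}\cdot y)_{i\leq t}$ maps $\bbt^n$ onto $\bbt^t$, and so carries Haar measure to Haar measure. The solutions of \eqref{relations} therefore have measure at most $((2Q)^{1/2}/K)^t$. The total measure is at most
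\[\brac{2^{1/2}Q^{3/2}K^{-1}}^t\leq Q^{-t}\leq e^{-nt}.\qedhere\]
\end{proof}

It follows that about $\log N/(nt)$ independent copies of $\Omega$ suffice to rule out every common difference.

\begin{lemma}\label{pullback}
Suppose that $n$ is sufficiently large in terms of $q$, and let $m$ be an integer with $mnt>\log N$. Then there is $A\subset\{1,\ldots,N\}$ with $\abs{A}\geq\mu(\Omega)^mN$ and $\ell(A)<Q^3$.
\end{lemma}
\begin{proof}
Let $K=Q^3$, and choose $\theta_1,\ldots,\theta_m\in\bbt^n$ independently and uniformly. Call an integer $1\leq x\leq N$ bad if $jx\theta_i\in\Omega-\Omega$ for all $1\leq j\leq K$ and $1\leq i\leq m$. For fixed $x$ the points $x\theta_i$ are independent and uniform, so by Lemma~\ref{random} the probability that $x$ is bad is at most $e^{-mnt}<1/N$. We may thus fix the $\theta_i$ so that no $x$ is bad.

For $\phi_1,\ldots,\phi_m\in\bbt^n$ let
\[A=\{1\leq a\leq N:a\theta_i+\phi_i\in\Omega\textrm{ for }1\leq i\leq m\}.\]
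The average of $\abs{A}$ over the $\phi_i$ is $\mu(\Omega)^mN$, and we choose them so that $\abs{A}$ is at least this large. If $s\in A-A$ then $s\theta_i\in\Omega-\Omega$ for every $i$. Hence if $x\neq 0$ and $x,2x,\ldots,Kx\in A-A$ then $\abs{x}$ is bad, a contradiction.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $\epsilon\leq1/4$ and $C\geq1$. Put
\[\gamma=\frac{q}{2q-1}=\frac{1}{2-1/q}\qquad\textrm{and}\qquad R=\frac{\log N}{\log(1/\alpha)},\]
so that $1\leq R\leq\log N$. Choose $b=b(q,\epsilon)$ so large that
\[(2-1/q-2\eta)(\gamma+\epsilon/2)\geq1.\]
Write $\lambda=C_1(\log n)^{q-1}$, with $C_1$ as in \eqref{measure}. Let $n_0=n_0(q,\epsilon)\geq b$ be large enough that Lemma~\ref{pullback} applies, and $n^\eta\geq2\lambda$, for all $n\geq n_0$. We take $n$ to be the least power of $b$ with $n\geq\max(n_0,R^{\gamma+\epsilon/2})$. Then $n\ll_{q,\epsilon}R^{\gamma+\epsilon/2}\leq\log N$ and
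\[nt\geq n^{2-1/q-2\eta}n^\eta\geq2R\lambda.\]

Let $m=\lfloor\log N/(nt)\rfloor+1$. Since $\lambda\ll_{q,\epsilon}(\log\log N)^{q-1}$, our hypothesis on $\alpha$ gives $\lambda\leq\frac12\log(1/\alpha)$ once $C$ is large enough. Therefore
\[m\lambda\leq\lambda+\frac{\log N}{2R}\leq\log(1/\alpha),\]
and $\mu(\Omega)^m\geq\alpha$ by \eqref{measure}. Lemma~\ref{pullback} now shows that $\ell(N,\alpha)<Q^3$. Finally
\[\log(Q^3)\ll n\log n\ll_{q,\epsilon}R^{\gamma+\epsilon}.\qedhere\]
\end{proof}

\section{Bohr sets in difference sets}\label{secbohr}
For Theorem~\ref{bohr} one copy of $\Omega$ is enough, and the frequencies can be written down. We choose them to satisfy no linear relation with small coefficients. A Bohr set of small rank inside the difference set would produce such a relation.

\begin{proof}[Proof of Theorem~\ref{bohr}]
We may assume that $\epsilon<1$. Choose $q$ and $b$ with $1/q+\eta\leq\epsilon/2$, and let $n$ be the largest power of $b$ such that $(2n^5+1)^n\leq N$. Then $\log N/\log\log N\ll n\leq\log N$. Put $g=2n^5+1$, order the coordinates arbitrarily, and let $\mathbf{g}=(1,g,\ldots,g^{n-1})\in\bbz^n$. If $h\in\bbz^n$ is non-zero and $\norm{h}_\infty\leq n^5$ then $0<\abs{h\cdot\mathbf{g}}<g^n$, by the uniqueness of balanced expansions in base $g$. Thus for all such $h$
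\begin{equation}\label{dissoc}h\cdot\mathbf{g}\not\equiv0\pmod N.\end{equation}
By averaging there is $\phi\in\bbt^n$ for which
\[A=\{a\in\bbz_N:a\mathbf{g}/N+\phi\in\Omega\}\]
has density at least $\mu(\Omega)$. By \eqref{measure} this is as large as the theorem requires.

Suppose that $A-A$ contains the Bohr set $B$ with frequencies $\mathbf{r}=(r_1,\ldots,r_d)$ and radius $\rho$. We shall show that
\begin{equation}\label{goal}d\log(2/\rho)\gg t/\log n,\end{equation}
which suffices for large $N$, since $t\geq n^{1-\epsilon/2}$. As $t\leq n$ we may assume that $d\leq n$.

Let $J=\lceil(n/\rho)^4\rceil$ and
\[W(x)=\prod_{i=1}^dF_J(r_ix/N)\qquad(x\in\bbz_N).\]
Let $\nu$ be the distribution of $x\mathbf{g}/N\in\bbt^n$ when $x\in\bbz_N$ is chosen with probability proportional to $W(x)$. Expanding the kernels and summing over $x$ shows that $\nu$ is positive definite. It also shows that $\widehat{\nu}(h)=0$ unless
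\begin{equation}\label{span}h\cdot\mathbf{g}+k\cdot\mathbf{r}\equiv0\pmod N\qquad\textrm{for some }k\in\{-J,\ldots,J\}^d.\end{equation}

By \eqref{kernel} the average of $W$ is at least $(2J+1)^{-d}$, while $W\leq e^{-J\rho^2/4}$ outside $B$. Every $x\in B$ satisfies $x\mathbf{g}/N\in\Omega-\Omega$. Since $J\rho^2\geq n^2J^{1/2}$ and $Q\leq(2J+1)^n$, we have for large $n$
\[1-\nu(\Omega-\Omega)\leq(2J+1)^ne^{-n^2J^{1/2}/4}\leq\frac{1}{4Q}.\]
Theorem~\ref{spectrum} gives linearly independent $h^{(1)},\ldots,h^{(t)}\in\Delta(\nu)$. Let $k^{(1)},\ldots,k^{(t)}$ be corresponding vectors in \eqref{span}.

The $2^t$ subset sums of the $k^{(i)}$ are distinct. Indeed, otherwise $\sum\sigma_ik^{(i)}=0$ for some non-zero $\sigma\in\{-1,0,1\}^t$. The vector $h=\sum\sigma_ih^{(i)}$ would then be non-zero, with $\norm{h}_\infty\leq tH\leq n^5$ and $h\cdot\mathbf{g}\equiv0\pmod N$, contrary to \eqref{dissoc}. All the subset sums lie in $\{-tJ,\ldots,tJ\}^d$, and so
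\[2^t\leq(2tJ+1)^d.\]
Since $\log(2tJ+1)\ll\log n\log(2/\rho)$, this proves \eqref{goal}.
\end{proof}

\section{The lower bound}
We finish by proving Theorem~\ref{lower} with a density increment argument. The three steps (unbalancing, sifting and almost-periodicity) are those of Kelley and Meka \cite{KeMe:2023}, carried out relative to Bohr sets as in \cite{BlSi:2023}. To reach the exponent $1/2$, the increase in rank at each step has to be linear in $\log K$, where $K$ is the length of the progression. We achieve this by sifting two sets of very different densities and keeping track of the densities separately. An asymmetric form of sifting also appears in \cite{KeLoMe:2024}.

Throughout this section $G=\bbz_p$ for a prime $p$, and implied constants are absolute. Following Bourgain \cite{Bo:1999}, a Bohr set $B$ of rank $d\geq1$ is called regular if
\[\bigl\lvert\abs{B(1+\kappa)}-\abs{B}\bigr\rvert\leq C_0d\abs{\kappa}\abs{B}\qquad\textrm{whenever }\abs{\kappa}\leq\frac{1}{C_0d},\]
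where $C_0\geq1$ is the absolute constant used in \cite{ScSi:2016}. If $j\not\equiv0\pmod p$ then $j\cdot B=\{jx:x\in B\}$ is a Bohr set with the same rank and radius as $B$, and it is regular if $B$ is. We need the following standard facts, which may be found in \cite[Section 4]{ScSi:2016}.

\begin{lemma}\label{bohrfacts}
If $B\subset G$ is a Bohr set of rank $d$ and radius $\rho\leq2$ then $\abs{B}\geq(\rho/2\pi)^dp$, and $B(\kappa)$ is regular for some $\kappa\in[1/2,1]$.
\end{lemma}

The only substantial result that we quote is the following case of \cite[Theorem 5.4]{ScSi:2016}, which rests on the sampling method of Croot and Sisask \cite{CrSi:2010}.

\begin{theorem}[\cite{ScSi:2016}]\label{almost}
Let $\epsilon\in(0,1)$ and let $B\subset G$ be a regular Bohr set of rank $d$ and radius $\rho$. Let $U,V,D\subset G$ be non-empty sets with $\abs{U+B}\leq E\abs{U}$ and $\xi=\abs{V}/\abs{D}\leq1$. Then there is a regular Bohr set $B^*$ of rank at most $d+d'$ and radius $\gg\rho\epsilon\xi^{1/2}/(d^2d')$, where
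\[1\leq d'\ll\epsilon^{-2}\log^2\brac{\frac{2}{\epsilon\xi}}\log\brac{\frac{2}{\xi}}\log(2E),\]
such that for every $y\in B^*$
\[\abs{\bbp(u+v+y\in D)-\bbp(u+v\in D)}\leq\epsilon.\]
Here $u\in U$ and $v\in V$ are independent and uniform.
\end{theorem}

For the next three statements we fix a regular Bohr set $B\subset G$ of rank $d$ and radius $\rho$, a set $A\subset B$ of relative density $\alpha>0$, and an integer $2\leq K<p$. We write
\[f=\alpha^{-1}1_A,\qquad L=\log(3/\alpha),\qquad\tau=\frac{\alpha}{30C_0d},\]
and
\[r(s)=\frac{1}{\abs{B}}\sum_xf(x)f(x+s)=\bbe_{x\in A}f(x+s).\]
We assume that
\begin{equation}\label{hyp}
\abs{B(\tau/4K)}\geq2\quad\textrm{and}\quad\{x,2x,\ldots,Kx\}\not\subset A-A\textrm{ for all }x\neq0.
\end{equation}
The second assumption gives $r$ many zeros. Our first lemma converts these into many large values.

\begin{lemma}\label{unbalance}
There are a regular Bohr set $B'$ of rank $d$ and radius at least $\rho\tau/4K$, a set $S\subset B'$ of relative density $\sigma\geq\exp(-O(L\log K))$, and an element $s_0\in G$, such that $r(s+s_0)\geq3/2$ for all $s\in S$.
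\end{lemma}
\begin{proof}
Let $g=f-1_B$ and $r_0(s)=\abs{B}^{-1}\sum_xg(x)g(x+s)$. By the Cauchy--Schwarz inequality $r_0(s)\leq r_0(0)\leq\alpha^{-1}$. If $s\in B(\tau)$ then by regularity all but at most $C_0d\tau\abs{B}$ elements $x\in B$ satisfy $x\pm s\in B$. On expanding $r_0(s)$, each of the three sums involving $1_B$ is therefore within $C_0d\tau/\alpha$ of $1$. Hence
\begin{equation}\label{balanced}\abs{r(s)-1-r_0(s)}\leq1/10\qquad\textrm{for all }s\in B(\tau).\end{equation}

Choose $\kappa\in[\tau/4K,\tau/2K]$ with $B(\kappa)$ regular. Two independent uniform elements of $B(\kappa)$ are distinct with probability at least $1/2$. When they are distinct, \eqref{hyp} shows that one of the first $K$ multiples of their difference lies outside $A-A$. So there is $1\leq j\leq K$ such that, if $B'=j\cdot B(\kappa)$ and $y,y'\in B'$ are independent and uniform, then
\[\bbp(r(y-y')=0)\geq\frac{1}{2K}.\]
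Since $B'-B'\subset B(\tau)$, it follows from \eqref{balanced} that the random variable $Z=r_0(y-y')$ is at most $-9/10$ with probability at least $1/(2K)$.

Every moment of $Z$ is non-negative, because
\[\bbe Z^k=\abs{B}^{-k}\sum_{x_1,\ldots,x_k}\Bigl(\bbe_{y\in B'}\prod_{i=1}^kg(x_i+y)\Bigr)^2.\]
Let $k$ be the least odd positive integer with $(3/2)^k\geq4K$. Then
\[\bbe\max(Z,0)^k\geq\frac{(9/10)^k}{2K}\geq2(3/5)^k.\]
As $Z\leq\alpha^{-1}$, this forces $\bbp(Z>3/5)\geq(3\alpha/5)^k$. We may fix $y'$ so that this inequality still holds for a random $y$. Take $s_0=-y'$ and $S=\{y\in B':r_0(y-y')>3/5\}$, and apply \eqref{balanced} once more.
\end{proof}

With $B'$, $S$ and $s_0$ as in this lemma, define
\[F(x)=\bbe_{s\in S}f(x+s+s_0)\qquad\textrm{and}\qquad D=\{x\in G:F(x)\geq6/5\}.\]
Then $\sum_xF(x)=\abs{B}$, so $\abs{D}\leq\abs{B}$, and $\bbe_{x\in A}F(x)\geq3/2$. Choose $\kappa'\in[1/(2C_0d),1/(C_0d)]$ such that $B''=B'(\kappa')$ is regular.

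The function $F$ is large on average over $A$, whose density does not depend on $K$. We can therefore sift with only $O(L)$ translates, and the bound for the first of the two resulting sets does not involve $K$.

\begin{lemma}\label{sift}
There are an integer $m\ll L$ and sets $A_1\subset G$ and $A_2\subset B''$ with
\[\abs{A_1}\geq\alpha^m\abs{B}\qquad\textrm{and}\qquad\abs{A_2}\geq(\sigma\alpha/2)^m\abs{B''}\]
such that $a_1-a_2\in D$ for a proportion at least $23/24$ of all $(a_1,a_2)\in A_1\times A_2$.
\end{lemma}
\begin{proof}
Let $m$ be the least integer with $(5/4)^m\geq26/\alpha$. Put $B^+=B'(1+\kappa')$ and $\sigma_1=\abs{S}/\abs{B^+}$, so that $\sigma_1\geq\sigma/2$ by regularity. Choose $z_1,\ldots,z_m\in B^+$ independently and uniformly, and let
\begin{align*}
A_1&=\{x\in G:x+z_i+s_0\in A\textrm{ for all }i\},\\
A_2&=\{y\in B'':y+z_i\in S\textrm{ for all }i\}.
\end{align*}
For $y\in B''$ we have $S-y\subset B^+$. Hence, for all $x\in G$ and $y\in B''$,
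\[\bbp(y\in A_2)=\sigma_1^m\qquad\textrm{and}\qquad\bbp(x\in A_1,\ y\in A_2)=(\sigma_1\alpha F(x-y))^m.\]

Let $Y$ be the number of $(a_1,a_2)\in A_1\times A_2$ with $a_1-a_2\notin D$, and write $T=(\sigma_1\alpha)^m\abs{B}\abs{B''}$. By convexity $\sum_xF(x)^m\geq\abs{A}(3/2)^m$, whereas $\sum_{x\notin D}F(x)^m\leq(6/5)^{m-1}\abs{B}$. Therefore
\[\bbe\abs{A_1}\abs{A_2}\geq\alpha(3/2)^mT,\qquad\bbe Y\leq(6/5)^{m-1}T,\qquad\bbe\,\alpha^m\abs{B}\abs{A_2}=T.\]
Since $\alpha(3/2)^m\geq26(6/5)^m$, there is a choice of the $z_i$ for which
\[\abs{A_1}\abs{A_2}>24Y+\alpha^m\abs{B}\abs{A_2}+T.\]
The first term on the right gives the claimed proportion, and the second gives the bound for $\abs{A_1}$. The third gives the bound for $\abs{A_2}$, because $\abs{A_1}\leq\abs{A}\leq\abs{B}$.
\end{proof}

Almost-periodicity now yields the density increment.

\begin{theorem}\label{increment}
Under the assumptions \eqref{hyp} there is a regular Bohr set $B^*$ of rank at most $d+O(L^8\log K)$ and radius at least
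\[\rho\exp\brac{-O(L^2+\log K+\log d)}\]
such that $\abs{(A-x)\cap B^*}\geq\frac{11}{10}\alpha\abs{B^*}$ for some $x\in G$.
\end{theorem}
\begin{proof}
Let $A_1$ and $A_2$ be given by Lemma~\ref{sift}, and put $U=-A_2$. Let $V$ consist of the $\lceil\abs{A_1}/2\rceil$ elements $v\in A_1$ for which $\abs{(v+U)\cap D}$ is largest. Then $\bbp(u+v\in D)\geq23/24$ for independent uniform $u\in U$ and $v\in V$. Some translate of $A_1$ has at least $\frac{23}{24}\abs{A_1}$ elements in $D$, so $\abs{V}\leq\abs{D}\leq\abs{B}$ and
\[\alpha^m/2\leq\xi=\abs{V}/\abs{D}\leq1.\]
Choose $\kappa''\in[1/(2C_0d),1/(C_0d)]$ with $B''(\kappa'')$ regular. By the regularity of $B''$,
\[\abs{U+B''(\kappa'')}\leq2\abs{B''}\leq E\abs{U},\qquad\textrm{where }E=2(\sigma\alpha/2)^{-m}.\]
Thus $\log(2/\xi)\ll L^2$ and $\log(2E)\ll L^2\log K$, and the radius of $B''(\kappa'')$ is $\gg\rho\alpha/(Kd^3)$.

Apply Theorem~\ref{almost} to $B''(\kappa'')$ with $\epsilon=1/24$. We obtain a regular Bohr set $B^*$, of the stated rank and radius, such that $\bbp(u+v+y\in D)\geq11/12$ for every $y\in B^*$. Since $F\geq0$ it follows that
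\[\bbe_{u\in U}\bbe_{v\in V}\bbe_{y\in B^*}F(u+v+y)\geq\frac{6}{5}\cdot\frac{11}{12}=\frac{11}{10}.\]
The function $F$ is an average of translates of $f$, so $\bbe_{y\in B^*}f(x+y)\geq11/10$ for some $x\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $A\subset\{1,\ldots,N\}$ have $\abs{A}\geq\alpha N>1$, and put $K=\ell(A)+1$, so that $2\leq K\leq N$. Write $L=\log(3/\alpha)$. Choose a prime $4N<p\leq8N$ and regard $A$ as a subset of $G=\bbz_p$, of density at least $\alpha/8$.

Suppose that integers $s_1,\ldots,s_K\in A-A$ satisfy $s_j\equiv js_1\pmod p$. Then $s_{j+1}-s_j-s_1$ is a multiple of $p$ of absolute value less than $3N$, so $s_j=js_1$ for all $j$, and hence $s_1=0$ by the choice of $K$. The second assumption in \eqref{hyp} therefore holds for $A$, and for every subset of a translate of $A$.

The group $G$ is itself a regular Bohr set, with frequency set $\{0\}$ and radius $1$. Starting from it, we apply Theorem~\ref{increment} repeatedly, each time replacing $B$ by $B^*$ and $A$ by $(A-x)\cap B^*$. The relative density grows by a factor of at least $11/10$ at each step, so there are $O(L)$ steps. At every stage the rank and radius accordingly satisfy
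\[d\ll L^9\log K\qquad\textrm{and}\qquad\rho\geq\exp\brac{-O(L^3\log K)}.\]
The process can only stop because $\abs{B(\tau/4K)}<2$. By Lemma~\ref{bohrfacts} this implies
\[\log N\ll dL^3\log K\ll L^{12}(\log K)^2.\]
Hence $\log K\gg\sqrt{\log N}/L^6$, and the theorem follows since $\ell(A)\geq K/2$.
\end{proof}

\end{document}
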